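\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\BG}{\mathrm{B}_{\mathrm{\acute{e}t}}G}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\title[Hermitian Atiyah--Segal completion]{Atiyah--Segal completion for Witt groups\\ and hermitian K-theory of classifying spaces}
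\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Atiyah--Segal completion theorem in hermitian K-theory and Witt theory for every linear algebraic group $G$ over a field of characteristic $\neq2$. The ideal to complete at consists of the virtual orthogonal representations whose twists by all $G$-torsors vanish, as proposed by Mantovani, Matszangosz and Wendt. For arbitrary smooth $G$-varieties the theorem holds with derived completion. For classifying spaces it holds with ordinary adic completion over fields of finite Pythagoras number, and this hypothesis cannot be dropped. As applications, we identify the rational Witt-sheaf cohomology of the classifying space with an associated graded of the Witt ring of representations, and show that every Witt invariant comes from a representation up to a power of $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
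\tableofcontents

\section{Introduction}

Hermitian K-theory, Witt groups and Witt-sheaf cohomology refine algebraic K-theory and Chow groups by keeping track of quadratic forms. Their values on the geometric classifying space $\BG$ of a linear algebraic group contain the quadratic characteristic classes of $G$-torsors, and they have mostly been computed one group at a time. In topological K-theory there is a uniform answer: by the theorem of Atiyah and Segal \cite{AS}, the K-theory of a classifying space is the completion of the representation ring at its augmentation ideal. Algebraic versions are due to Merkurjev and Totaro for ${\rm K}_0$, cf.~\cite{Tot}, and to Krishna \cite{Kri}, Tabuada--Van den Bergh \cite{TV} and Carlsson--Joshua \cite{CJ} for higher K-theory.

The hermitian analogue has been established for trivial actions of split tori by Rohrbach \cite{Roh}, and for symplectic groups by Hornbostel, Rohrbach and Zibrowius \cite{HRZ}. These groups are special, and the completion is taken at the kernel of the map which forgets the group action. In general this is the wrong ideal. For $\mu_2$ over $\R$, it turns the Witt ring of representations into $\Z\oplus\Z_2$, whereas the Witt ring of the classifying space is free of rank two.

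Mantovani, Matszangosz and Wendt \cite{MMW} showed that the real realization of $\BG$ has one component for each real $G$-torsor. This led them to the following picture, cf.~\cite[Section~1.4]{MMW}. Let $\W^m_G=\W^m_G(\ast)$ be the Witt groups of the category of representations of $G$, and put
\[
J=\ker\big(\W^0_G\to \Hh^0(\BG,\bW)\big).
\]
Thus $J$ consists of the classes whose twist by any $G$-torsor over any field is Witt-trivial. They ask whether $\W^0(\BG)$ is the $J$-adic completion of $\W^0_G$, whether the $J$-adic, geometric and $\gamma$-filtrations define the same topology, and whether Witt-sheaf cohomology is rationally the associated graded of the Witt ring of representations. We answer these questions for arbitrary $G$.

\subsection{The completion theorem}

Let $F$ be a field of characteristic $\neq2$. Linear algebraic groups over $F$ are assumed smooth, but need not be connected, reductive or split. We write $\widetilde J\subset\GW^0_G$ for the Grothendieck--Witt analogue of $J$, and $B_r$ for the scheme approximations of $\BG$. The \emph{Pythagoras number} of $F$ is the least $p$ such that every sum of squares is a sum of $p$ squares. It is finite for nonreal fields and for fields of finite virtual $2$-cohomological dimension, hence for finitely generated fields and for function fields over $\R$. Our main result is the following, cf.~Theorem~\ref{thm:adic} and Proposition~\ref{prop:sharp}.

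\begin{theorem}\label{thm:A}
Assume that $F$ has finite Pythagoras number. For every linear algebraic group $G$ over $F$, every character $\sL$ of $G$ and every $m\in\Z$, there are natural isomorphisms
\[
\W^m_G(\sL)^\wedge_J\cong \W^m(\BG,\sL),\qquad
\GW^m_G(\sL)^\wedge_{\widetilde J}\cong \GW^m(\BG,\sL).
\]
More precisely, the adic towers on the left are pro-isomorphic to the towers $\{\W^m(B_r,\sL)\}_r$ and $\{\GW^m(B_r,\sL)\}_r$.

If $F$ has infinite Pythagoras number, the statement on towers fails for the cyclic group of order $4$. If $F$ is moreover countable, the first isomorphism fails as well.
\end{theorem}

With derived completion there is no condition on the field, and we can treat quotient stacks and higher Grothendieck--Witt groups, cf.~Theorem~\ref{thm:derived} and Corollary~\ref{cor:radical}.

\begin{theorem}\label{thm:B}
Let $G$ be a linear algebraic group over $F$, let $X$ be a smooth quasi-projective scheme with linearized $G$-action, and let $\sL$ be an equivariant line bundle. Then the derived $\widetilde J$-completion of the spectrum $\GW^{[m]}_G(X,\sL)$ is the hermitian K-theory spectrum of the Borel construction of $G\looparrowright X$. The same holds for the spectra representing Witt groups.
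\end{theorem}

\begin{remark}
If $G$ is special, $\widetilde J$ is the hermitian augmentation ideal of \cite{Roh}. If $F$ is nonreal, the two ideals have the same radical, since forms of rank zero over a nonreal field are nilpotent. Rohrbach expected a completion theorem for connected split reductive groups acting on smooth projective filtrable schemes \cite[Section~1]{Roh}. Once the ideal is adjusted over real fields, Theorem~\ref{thm:B} gives this without reductivity, projectivity or filtrability.
\end{remark}

The proof has a geometric and an algebraic part. Embedding $G$ in a symplectic group and climbing a tower of sphere bundles, we identify the Borel construction with the derived completion at finitely many Borel classes. To pass to adic completion one needs an Artin--Rees property for $\W^*_G$. In topology this comes from Segal's finiteness theorem \cite{Seg}, but $\W^0_G$ is not noetherian, even for the trivial group over $\Q$. We prove the Artin--Rees property in Theorem~\ref{thm:tame}, using a ring of hermitian bimodules at the prime $2$ and Cartan involutions away from $2$.

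\subsection{Filtrations and Witt-sheaf cohomology}

The geometric filtration $\Fil^p\W^m_G$ is induced by codimension of support on the schemes $B_r$. The following analogue of Atiyah's spectral sequence \cite{Ati} is proved in Theorem~\ref{thm:filtration} and Proposition~\ref{prop:gamma}.

\begin{theorem}\label{thm:C}
Let $G$ be a linear algebraic group over $F$.
\begin{enumerate}
\item If $F$ has finite Pythagoras number, the geometric and $J$-adic topologies on $\W^*_G$ agree, and the Gersten--Witt spectral sequence $\Hh^p(\BG,\bW)\Rightarrow(\W^*_G)^\wedge_J$ converges.
\item There are natural isomorphisms $\op{gr}^p\W^p_G\otimes\Q\cong\Hh^p(\BG,\bW)\otimes\Q$ for all $p$.
\item Every Witt invariant of $G$ becomes the invariant of an orthogonal representation after multiplication by a power of $2$.
\item If $F$ is perfect, the $\gamma$-topology on $\W^0_G$ is the adic topology for the ideal of classes of even rank. It agrees with the $J$-adic topology if $\op{cd}_2F<\infty$, and is strictly coarser if $F$ is real.
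\end{enumerate}
\end{theorem}

Note that symplectic representations are needed in (2): the ring $\W^0_G$ only accounts for the degrees divisible by $4$.

\subsection{Examples: compact and simply connected groups}

The completion theorem reduces the computation of $\W^*(\BG)$ to representation theory. In Section~\ref{sec:examples} we obtain the following, which covers the real orthogonal groups as well as split spin and exceptional groups.

\begin{corollary}\label{cor:D}
\begin{enumerate}
\item Let $G$ be a real group such that $K=G(\R)$ is compact and Zariski dense. Then $\W^0(\BG)$ is the completion of ${\rm RO}(K)$ at the ideal of virtual characters vanishing on all $t\in K$ with $t^2=1$.
\item Let $G$ be split, semisimple and simply connected over a nonreal field $F$. Then $\W^0(\BG)\oplus\W^2(\BG)$ is a power series ring over $\W(F)$, with one variable for each orbit of the opposition involution on the Dynkin diagram.
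\end{enumerate}
\end{corollary}

\subsection{Further directions}

We do not determine the $2$-primary torsion in $\Hh^*(\BG,\bW)$. Theorem~\ref{thm:C} describes the part which survives the Gersten--Witt spectral sequence, and it would be interesting to understand the differentials. We also make no claim about adic completion for general $X$, which already fails in algebraic K-theory, cf.~\cite{Kri}.

\subsection*{Structure of the paper}

Section~\ref{sec:prelims} collects background. We construct equivariant Gysin sequences in Section~\ref{sec:gysin} and deduce the derived completion theorem in Section~\ref{sec:derived}. Section~\ref{sec:finiteness}, which is independent of these two, establishes the Artin--Rees property. The two parts are combined in Section~\ref{sec:adic}. Filtrations are discussed in Section~\ref{sec:filtrations} and examples in Section~\ref{sec:examples}.

\section{Preliminaries on hermitian K-theory and completions}\label{sec:prelims}

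In this section, we fix notation and recall the formal properties we use. A \emph{$G$-variety} is a smooth quasi-projective $F$-scheme with linearized $G$-action.

The Pythagoras number of $F$ is finite if and only if the torsion subgroup of $\W(F)$ has finite exponent \cite[Chapter~XI]{Lam}, and this property passes to finite extensions \cite[Chapter~7]{Pfi}. If $\op{cd}_2F(\sqrt{-1})\leq d$, then for each finite extension $L/F$
\begin{equation}\label{eq:vcd}
{\rm I}^{d+1}(L)=2\,{\rm I}^d(L)\quad\text{is torsion-free},
\end{equation}
by the Milnor conjecture \cite{OVV} and \cite[Corollary~35.27]{EKM}. In particular, finitely generated fields have finite Pythagoras number.

\subsection{Equivariant hermitian K-theory}

Let $X$ be a $G$-variety with an equivariant line bundle $\sL$. We denote by $\GW^{[m]}_G(X,\sL)$ and ${\rm L}^{[m]}_G(X,\sL)$ Schlichting's spectra \cite{Sch} for bounded complexes of equivariant vector bundles, with duality $\mathscr{H}om(-,\sL[m])$. The letter $E$ stands for either theory, an index $Z$ indicates supports, and we omit $X$ if it is a point. We use the following facts from \cite[Sections~5--7]{Sch}.

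\begin{enumerate}
\item[(a)] The spectra are $4$-periodic in $m$. We have $\pi_i{\rm L}^{[m]}=\W^{m-i}$ for all $i$, and $\pi_i\GW^{[m]}=\W^{m-i}$ for $i<0$. With $\GW^m=\pi_0\GW^{[m]}$, the sequence ${\rm K}_0\to\GW^m\to\W^m\to0$ is exact.
\item[(b)] There is a cofiber sequence ${\rm K}_{{\rm hC}_2}\to\GW\to{\rm L}$. Hence a form functor inducing isomorphisms on K-groups and Witt groups induces an equivalence on $E$.
\item[(c)] There are localization sequences $E_{G,Z}(X)\to E_G(X)\to E_G(X\setminus Z)$. Here one uses that the underlying triangulated category is the bounded derived category of equivariant coherent sheaves \cite{Tho}.
\item[(d)] The theories are lax symmetric monoidal, cf.~also \cite{CDH4}. All our spectra are thus modules over the commutative ring spectrum $R=\GW^{[0]}_G$. Multiplication by a class in $\GW^k_G(X)$ is an $R$-module map, naturally in $G$-varieties over $X$.
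\end{enumerate}

\begin{lemma}\label{lem:heart}
Let $\mathcal T$ be the homotopy category of a pretriangulated dg category with duality over $F$. Assume that it has a bounded t-structure whose heart $\mathcal A$ has finite length and is preserved by the duality. Then the odd Witt groups of $\mathcal T$ vanish, and $\W^0(\mathcal T)$, $\W^2(\mathcal T)$ are the Witt groups of symmetric and skew forms on semisimple objects of $\mathcal A$.
\end{lemma}

\begin{proof}
The truncation of a symmetric object below the middle degree is a sublagrangian, and surgery leaves the middle cohomology. This reduces to forms in $\mathcal A$, cf.~\cite[Proposition~5.2]{BW} and \cite[Section~1.3]{CDH3}. The reduction to semisimple objects is the d\'evissage theorem of \cite{QSS}.
\end{proof}

In particular, $\W^m_G(\sL)=0$ for odd $m$.

\subsection{Borel constructions}

Fix a closed embedding $G\subset\Sp(V)$ with $\dim V=2n$. For $r\geq2n$, let $U_r\subset V^{\oplus r}$ be the open set of tuples spanning $V$, with the inclusions $u\mapsto(u,0)$. The action on $U_r$ is free, and
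\[
B_r=G\backslash U_r,\qquad X_r=U_r\times_{/G}X
\]
are smooth varieties with $E(X_r)=E_G(X\times U_r)$. Their colimits are the motivic spaces $\BG$ and $[G\backslash X]$, cf.~\cite[Section~3.3]{MMW}. The $E$-theory of the Borel construction is therefore $\op{holim}_rE(X_r)$.

The ideals $J\subset\W^0_G$ and $\widetilde J\subset\GW^0_G$ consist of the classes which are Zariski-locally zero on every $B_r$. It suffices to check this on $B_{2n}=G\backslash\GL(V)$, because locally on $B_r$ some $2n$ of the vectors form a basis.

\begin{lemma}\label{lem:local}
Multiplication by a Zariski-locally trivial class on a smooth variety raises the codimension of support. In particular, $J^{d+1}$ and $\widetilde J^{d+1}$ vanish on $B_r$ for $d=\dim B_r$.
\end{lemma}

\begin{proof}
Let $x$ be locally zero and let $y$ have support in $Z$. Choose neighbourhoods $Y_i$ of the generic points of $Z$ on which $x$ vanishes, with the $Y_i\cap Z$ pairwise disjoint. By excision, $xy$ comes from a class with support in $Z\setminus\bigcup Y_i$.
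\end{proof}

\subsection{Koszul towers}

Let $a=(a_1,\dots,a_n)$ be a sequence in a commutative ring and write $a^s=(a_1^s,\dots,a_n^s)$. For a module $M$, the Koszul homology groups $\Hh_p(a^s;M)$ form a tower in $s$.

\begin{definition}
The module $M$ is \emph{$a$-tame} if the tower $\{\Hh_p(a^s;M)\}_s$ is pro-zero for all $p>0$.
\end{definition}

Finitely generated modules over noetherian rings are tame \cite[Lemma~2.5]{Har}, and so are modules on which all $a_j$ act nilpotently. Tameness passes to extensions, to direct summands, and to tensor products with torsion-free abelian groups. It also passes to arbitrary direct sums of copies of finitely many tame modules.

For $a_j\in\pi_0R$, put $K_s=R/a_1^s\otimes_R\dots\otimes_RR/a_n^s$. The derived completion of an $R$-module $M$ is $\op{holim}_sM\otimes_RK_s$. It depends only on the radical of $(a)$ \cite[Section~7.3]{Lur}, and we call it the derived completion at any ideal with this radical.

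\begin{lemma}\label{lem:koszul}
If $\pi_qM$ is $a$-tame for all $q<i$, then $\{\pi_iM/(a^s)\pi_iM\}\to\{\pi_i(M\otimes_RK_s)\}$ is a pro-isomorphism.
\end{lemma}

\begin{proof}
This is the edge map of the spectral sequence $\Hh_p(a^s;\pi_qM)\Rightarrow\pi_{p+q}(M\otimes_RK_s)$, which has $n+1$ columns. Its cokernel is built from subquotients of $\Hh_p(a^s;\pi_{i-p}M)$ with $p\geq1$. Its kernel is built from subquotients of $\Hh_p(a^s;\pi_{i-p+1}M)$ with $p\geq2$.
\end{proof}

\section{Equivariant Gysin sequences}\label{sec:gysin}

In this section, we prove d\'evissage and homotopy invariance for $G$-varieties, adapting the arguments of Gille \cite{Gil} and Walter \cite{Wal} for schemes. We then construct the classes at which we will complete.

\begin{proposition}\label{prop:devissage}
Let $i\colon Z\to X$ be a closed immersion of $G$-varieties. Equip the derived category of $Z$ and the derived category of $X$ with supports in $Z$ with dualities given by shifted line bundles. Then any duality-preserving functor between them with underlying functor $i_*$ induces isomorphisms on equivariant Witt groups.
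\end{proposition}

\begin{proof}
We may assume $X$ and $Z$ equidimensional. Filter both categories by the subcategories $\mathcal T_d$ of complexes with support of dimension $\leq d$. By localization, it suffices to treat the quotients $\mathcal T_d/\mathcal T_{d-1}$. Such a quotient has a bounded t-structure, whose heart is the corresponding Serre quotient of equivariant coherent sheaves. The heart has finite length, as one sees from the lengths at the $d$-dimensional points.

Let $\mathscr F$ be a sheaf with support of dimension $\leq d$ on a smooth variety of dimension $e$. Then $\mathscr{E}xt^k(\mathscr F,\sL)$ vanishes for $k<e-d$ and has support of dimension $<d$ for $k>e-d$. So a shift of the duality preserves the heart. The functor $i_*$ identifies the heart for $Z$ with the full subcategory of the heart for $X$ consisting of objects killed by the ideal of $Z$. This subcategory contains all semisimple objects, and Lemma~\ref{lem:heart} applies.
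\end{proof}

\begin{proposition}\label{prop:homotopy}
Let $\mathscr F\to\mathscr O$ be a surjection of equivariant vector bundles on $X$, and let $Y\subset\mathscr F$ be the preimage of $1$. Then $E^{[m]}_G(X,\sL)\to E^{[m]}_G(Y,\sL)$ is an equivalence. In particular, this holds for vector bundles $Y\to X$.
\end{proposition}

\begin{proof}
The statement holds in K-theory \cite[Theorem~4.1]{Tho}, so it suffices to treat Witt groups. Let $\mathscr E$ be the kernel, so that $Y=\mathbb P(\mathscr F)\setminus\mathbb P(\mathscr E)$.

Assume first that $\mathscr E$ has even rank $2k$. The derived category of $\mathbb P(\mathscr F)$ has a semi-orthogonal decomposition into copies of that of $X$, twisted by $\mathscr O(-k),\dots,\mathscr O(k)$. The duality reverses their order, so $\W^*_G(\mathbb P(\mathscr F),\sL)=\W^*_G(X,\sL)$ by additivity \cite[Proposition~6.8]{Sch}. By Proposition~\ref{prop:devissage} and Grothendieck duality, the Witt groups with supports in $\mathbb P(\mathscr E)$ are shifts of $\W^*_G(\mathbb P(\mathscr E),\sL(1))$. These vanish, since the duality permutes the pieces $\mathscr O(1-k),\dots,\mathscr O(k)$ by $j\mapsto1-j$. Localization proves the claim.

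In general, consider the fiber powers $Y^3\to Y^2\to Y\to X$. The even case applies to $Y^2\to X$ and to $Y^3\to Y$. Hence all three maps induce isomorphisms.
\end{proof}

Let $(\mathscr V,\omega)$ be an equivariant symplectic bundle of rank $2j$ on $X$. Its determinant is trivialized, so the Koszul complex of the zero section defines a Thom class in $\GW^{2j}_{G,X}(\mathscr V)$. Its pullback to $X$ is the Euler class $e(\mathscr V)\in\GW^{2j}_G(X)$. Put
\[
S(\mathscr V)=\{(v,w)\in\mathscr V\oplus\mathscr V\mid\omega(v,w)=1\}.
\]

\begin{proposition}\label{prop:gysin}
There is a cofiber sequence of $R$-modules, natural in $G$-varieties over $X$,
\[
E^{[m-2j]}_G(X,\sL)\xrightarrow{e(\mathscr V)}E^{[m]}_G(X,\sL)\to E^{[m]}_G(S(\mathscr V),\sL).
\]
\end{proposition}

\begin{proof}
Pulling back to $\mathscr V$ and tensoring with the Koszul complex is a form functor whose underlying functor is the pushforward along the zero section. It is an equivalence on K-theory with supports by d\'evissage \cite{Tho}, and on Witt groups by Proposition~\ref{prop:devissage}. Insert this into the localization sequence of the zero section, and apply Proposition~\ref{prop:homotopy} to $\mathscr V\to X$ and to $S(\mathscr V)\to\mathscr V\setminus0$.
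\end{proof}

Let $\Sp_{2j}\subset\Sp(V)$ be the stabilizer of $n-j$ of the hyperbolic pairs in a symplectic basis, and let $V_j$ be its standard representation. The following classes play the role of the Borel classes of \cite{PW}.

\begin{corollary}\label{cor:borel}
For $1\leq j\leq n$ there is $b_j\in\GW^{2j}_{\Sp(V)}$ which restricts to $e(V_j)$ on $\Sp_{2j}$ and to $0$ on the trivial group.
\end{corollary}

\begin{proof}
Since $S(V_k)=\Sp_{2k}/\Sp_{2k-2}$, Proposition~\ref{prop:gysin} gives exact sequences
\[
\GW^{m-2k}_{\Sp_{2k}}\xrightarrow{e(V_k)}\GW^m_{\Sp_{2k}}\to\GW^m_{\Sp_{2k-2}}\to\W^{m-2k+1}_{\Sp_{2k}}.
\]
For even $m$ the last group vanishes, so $e(V_j)$ lifts successively to $\Sp(V)$. By exactness, it restricts to zero on $\Sp_{2j-2}$.
\end{proof}

We write $a_j\in\GW^{4j}_G\cong\GW^0_G$ for the restriction of $b_j^2$. Symplectic torsors are Zariski-locally trivial, so $a_j\in\widetilde J$.

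\section{Derived completion}\label{sec:derived}

In this section, we compare the Borel construction with the Koszul tower of the sequence $a=(a_1,\dots,a_n)$ just defined. The twist $\sL$ is suppressed from the notation.

\begin{theorem}\label{thm:derived}
For every $G$-variety $X$, the maps
\[
E^{[m]}_G(X)\otimes_RK_s\longrightarrow E^{[m]}(X_r)\otimes_RK_s\longleftarrow E^{[m]}(X_r)
\]
induce pro-isomorphisms on homotopy groups, as systems indexed by $(r,s)$. In particular, $\op{holim}_rE^{[m]}(X_r)$ is the derived $(a)$-completion of $E^{[m]}_G(X)$.
\end{theorem}

\begin{proof}
For fixed $r$, the $a_j$ act nilpotently on $\pi_*E^{[m]}(X_r)$ by Lemma~\ref{lem:local}. So the right-hand map is a pro-isomorphism in $s$ by Lemma~\ref{lem:koszul}. It remains to show that for fixed $s$ the left-hand map is a pro-isomorphism in $r$.

For a $G$-variety $Y$, let $C^{[m]}_r(Y)$ be the fiber of $E^{[m]}_G(Y)\to E^{[m]}_G(Y\times U_r)$. Put
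\[
X^{(j)}=X\times\Sp(V)/\Sp_{2j},\qquad K^{(j)}=R/a_1^s\otimes_R\dots\otimes_RR/a_j^s.
\]
We show by induction on $j$ that the tower $\{\pi_i(C^{[m]}_r(X^{(j)})\otimes_RK^{(j)})\}_r$ is pro-zero for all $i$ and $m$. The case $j=n$ is what we need.

Let $j=0$. The map $(x,g,u)\mapsto(x,g,g^{-1}u)$ identifies $X^{(0)}\times U_r$ with the same product in which $G$ acts trivially on $U_r$. As $U_r$ has a rational point, $\pi_iC_r^{[m]}$ is the cokernel of a split injection on $\pi_{i+1}$. Let $e$ be a basis of $V$. The inclusion $U_r\to U_{r+2n}$ is $\mathbb A^1$-homotopic to a constant map, through $(u,te)$ followed by $((1-t)u,e)$. By Proposition~\ref{prop:homotopy}, it induces zero on these cokernels.

Let $j>0$. The variety $X^{(j)}$ carries the symplectic bundle $\mathscr V_j$ associated with $V_j$. We have $S(\mathscr V_j)=X^{(j-1)}$, and $b_j$ pulls back to $e(\mathscr V_j)$. Proposition~\ref{prop:gysin} gives cofiber sequences of towers
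\[
C^{[m-2j]}_r(X^{(j)})\xrightarrow{b_j}C^{[m]}_r(X^{(j)})\to C^{[m]}_r(X^{(j-1)}).
\]
Tensor them with $K^{(j-1)}$. By induction the last tower has pro-zero homotopy groups, so $b_j$ induces pro-isomorphisms for all $m$. Hence so does $a_j^s$, and its cofiber has pro-zero homotopy groups.
\end{proof}

\section{An Artin--Rees property for Witt groups of representations}\label{sec:finiteness}

In this section, we prove the finiteness statement on which the adic completion theorem rests. Here $a$ denotes an arbitrary finite sequence in $\GW^0_G$.

\begin{theorem}\label{thm:tame}
If $F$ has finite Pythagoras number, then $\W^m_G(\sL)$ and $\GW^m_G(\sL)$ are $a$-tame for all $m$ and all characters $\sL$.
\end{theorem}

We put $M=\W^0_G\oplus\W^2_G$. The proof is completed in Section~\ref{sec:proof-tame}.

\subsection{Representation rings}

The first lemma is Segal's theorem \cite{Seg}, with a proof valid in all characteristics. We write ${\rm R}(G)$ for the Grothendieck ring of representations. Extension of scalars embeds it in ${\rm R}(G_{\overline F})$.

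\begin{lemma}\label{lem:segal}
Let $U$ be a faithful self-dual representation of $G$. Then ${\rm R}(G_{\overline F})$ is a finite module over the subring generated by the exterior powers of $U$.
\end{lemma}

\begin{proof}
Assume $F=\overline F$ and let $T\subset\GL(U)$ be a maximal torus. Only finitely many reduced subgroups $T'\subset T$ occur as stabilizers of points of $Y=\GL(U)/G$. A point $gG\in Y^{T'}$ gives a homomorphism $T'\to G$, $t\mapsto g^{-1}tg$. The induced map ${\rm R}(G)\to{\rm R}(T')$ records the weights on a fiber of an equivariant vector bundle on $Y$, so it depends only on the connected component of $gG$ in $Y^{T'}$. We obtain finitely many such maps.

Every semisimple element of $G(F)$ lies in the image of one of the homomorphisms $T'\to G$. So these maps determine all characteristic polynomials, and they are jointly injective by the Brauer--Nesbitt theorem. Each ${\rm R}(T')$ is generated by the weights of $U$, which are closed under inversion and integral over the given subring. Thus ${\rm R}(G)$ embeds in a finite module over a noetherian ring.
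\end{proof}

\begin{lemma}\label{lem:types}
Let $F$ be perfect.
\begin{enumerate}
\item There is a finite Galois extension $L/F$ such that all simple $G$-modules over $L$, or over any larger subfield of $\overline F$, are absolutely simple.
\item The algebras $\op{End}_G(S)$, for $S$ simple, fall into finitely many isomorphism classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:segal}, ${\rm R}(G_L)\to{\rm R}(G_{\overline F})$ is surjective for some finite Galois extension $L$. Distinct simple modules have no common composition factor over $\overline F$, so each of them must remain simple. The same applies to larger fields.

(2) By (1), the center of $D=\op{End}_G(S)$ embeds in $L$. So we may fix the center $Z\subset L$ and bound the class of $D$ in $\op{Br}(Z)$. For a central simple $Z$-algebra $A$, let $R_A\subset{\rm R}(G_{\overline F})$ be spanned by the classes
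\[
\frac{1}{\deg A}\,[U\otimes_Z\overline F],
\]
where $U$ runs through the $G_Z$-modules with a commuting left $A$-action. This is an ${\rm R}(G)$-submodule. By Lemma~\ref{lem:segal}, there is a finite subgroup $\mathcal B\subset\op{Br}(Z)$ such that every $R_A$ is contained in $\sum_{[A']\in\mathcal B}R_{A'}$.

We have $S\otimes_Z\overline F=\overline S^{\oplus\deg D}$ with $\overline S$ simple, so $[\overline S]\in R_D$. A simple $G_Z$-module with $A$-action which involves $\overline S$ has the form $N\otimes_DS$, with $N$ a simple $A\otimes_ZD^{\rm op}$-module. Counting dimensions, the coefficient of $[\overline S]$ in any element of $R_A$ is divisible by $\op{ind}(A\otimes_ZD^{\rm op})$. These indices, for $[A]\in\mathcal B$, therefore have greatest common divisor $1$. Hence each primary component of $[D]$ lies in $\mathcal B$, and $[D]\in\mathcal B$.
\end{proof}

\subsection{Hermitian bimodules}\label{sec:bimodules}

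Assume that $F$ is perfect. Choose a subfield $F_0$, the perfect closure of a finitely generated field, over which $G$ and the $a_j$ are defined, and write $G_0$ for the model of $G$. Let $P\subset\GW^0_{G_0}$ be a finitely generated subring containing the $a_j$ and the exterior powers of a faithful orthogonal representation. Put $d=\op{cd}_2F_0(\sqrt{-1})<\infty$.

Let $A$ be a finite-dimensional semisimple $F_0$-algebra with $F_0$-linear involution. Let $B$ be another such algebra, or $B=F$ with the trivial involution. Consider $A$-$B$-bimodules $N$, finitely generated over $B$, with a nondegenerate $B$-valued form $\varphi$ which is hermitian or skew-hermitian and satisfies $\varphi(\alpha x,y)=\varphi(x,\overline\alpha y)$ for $\alpha\in A$. We write $h(A,B)$ for the direct sum of the two resulting Witt groups. We define $h(G_0,B)$ in the same way, with an action of $G_0$ preserving $\varphi$ in place of the $A$-action. Thus $h(G_0,F)=M$. The formula
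\[
(\varphi\otimes\varphi')(x\otimes x',y\otimes y')=\varphi'(x',\varphi(x,y)y')
\]
defines associative pairings $h(-,A)\times h(A,B)\to h(-,B)$.

A self-dual simple $G_0$-module $S$ carries a symmetric or skew form, which induces an involution on $\op{End}(S)$. Twisting the form by endomorphisms, one obtains every involution with the same restriction to the center \cite[Section~2]{KMRT}. By Lemma~\ref{lem:types}, there are therefore finitely many division algebras with involution $A_i$ with the following property. For each such $S$ there are an index $i(S)$, an isomorphism $A_{i(S)}\cong\op{End}(S)^{\rm op}$, and an invariant $A_{i(S)}$-valued $\pm$-hermitian form on $S$. Fix these choices and put
\[
A=\prod_iA_i,\qquad\Lambda=h(A,A),\qquad\cM=h(G_0,A),\qquad\cN=h(A,F).
\]
Then $\Lambda$ is a ring with idempotents $e_i=[A_i]$, $\cN$ is a left $\Lambda$-module, and $\cM$ is a $P$-$\Lambda$-bimodule.

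\begin{proposition}\label{prop:model}
The right $\Lambda$-module $\cM\cong\bigoplus_Se_{i(S)}\Lambda$ is projective, and the pairing gives an isomorphism of $P$-modules $\cM\otimes_\Lambda\cN\cong M$.
\end{proposition}

\begin{proof}
Let $B$ be $A$ or $F$. As $F_0$ is perfect, the semisimple $G_0$-modules with $B$-action are exactly those whose underlying $G_0$-module is semisimple. The functor $S\otimes_{A_{i(S)}}-$ is a duality-preserving equivalence from $A_{i(S)}$-$B$-bimodules to the $S$-isotypic ones. Simple modules which are not self-dual contribute only hyperbolic forms. By Lemma~\ref{lem:heart}, we get
\[
h(G_0,B)=\bigoplus_Sh(A_{i(S)},B)=\bigoplus_Se_{i(S)}h(A,B).
\]
Both claims follow.
\end{proof}

Taking underlying objects maps the hermitian and the skew-hermitian part of each of these Witt groups to the Tate cohomology $\widehat\Hh{}^0({\rm C}_2,{\rm K}_0)$ of the relevant category. This is the $\mathbb F_2$-vector space on the self-dual simple objects, and the maps are compatible with the pairings. Let $\mathfrak n\subset\Lambda$ be the kernel. It is a two-sided ideal containing $2$, and $\Lambda/\mathfrak n$ is finite.

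By Proposition~\ref{prop:model}, $\cM/\cM\mathfrak n$ embeds in two copies of the Tate cohomology of the Grothendieck group of $G_0$-modules with $A$-action. That Grothendieck group embeds in a finite sum of copies of ${\rm R}(G_{\overline F})$. Lemma~\ref{lem:segal} now shows that
\begin{equation}\label{eq:fg}
\cM/\cM\mathfrak n\ \text{ is a finitely generated $P$-module.}
\end{equation}

The use of transfers in the next proof is in the spirit of Dress's induction theory \cite{Dre}.

\begin{lemma}\label{lem:nilpotent}
We have $\mathfrak n^{d+1}\subset2\Lambda$.
\end{lemma}

\begin{proof}
For a finite \'etale $F_0$-algebra $L$, let $\Lambda_L$ be the $\W(L)$-algebra defined like $\Lambda$ from $A\otimes L$ over $L$. Composing forms with the trace gives $\op{tr}_L\colon\Lambda_L\to\Lambda$. Comparing underlying bimodules and forms, we have
\begin{equation}\label{eq:mackey}
\op{tr}_L(x)\op{tr}_{L'}(y)=\op{tr}_{L\otimes L'}(x_{L\otimes L'}\,y_{L\otimes L'}).
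\end{equation}

A form on an isotypic bimodule is either metabolic or an orthogonal sum of forms on the simple bimodule. So $\mathfrak n$ is spanned by differences $[N,\varphi]-[N,\varphi']$ of two forms of the same sign on a simple bimodule $N$. Write $\varphi'(x,y)=\varphi(ux,y)$ with $u$ a self-adjoint automorphism of $N$. The field $L=F_0[u]$ acts on $N$ by self-adjoint endomorphisms. Hence $\varphi$ is the trace of a form $\psi$ with values in $A\otimes L$, and
\[
[N,\varphi]-[N,\varphi']=\op{tr}_L\big(\langle1,-u\rangle\cdot[N,\psi]\big).
\]
By \eqref{eq:mackey}, $\mathfrak n^{d+1}$ is contained in the sum of the groups $\op{tr}_L({\rm I}^{d+1}(L)\Lambda_L)$, for finite extensions $L/F_0$. These lie in $2\Lambda$ by \eqref{eq:vcd}.
\end{proof}

\begin{corollary}\label{cor:two}
\begin{enumerate}
\item If a left $\Lambda$-module $\cN'$ is killed by a power of $2$, then $\cM\otimes_\Lambda\cN'$ is $a$-tame.
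\item The $P$-module $M/2M$ is generated by forms of bounded dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma~\ref{lem:nilpotent}, $\cN'$ has a finite filtration with quotients which are semisimple modules over the finite ring $\Lambda/\mathfrak n$. Since $\cM$ is flat, $\cM\otimes_\Lambda\cN'$ has a finite filtration whose quotients are direct sums of modules $\cM\otimes_\Lambda\Sigma$, with $\Sigma$ one of the finitely many simple $\Lambda/\mathfrak n$-modules. Each of these is a quotient of $\cM/\cM\mathfrak n$, hence tame by \eqref{eq:fg}.

(2) By \eqref{eq:fg}, finitely many of the summands $e_{i(S)}\Lambda$ generate $\cM/\cM\mathfrak n$ over $P$. By Lemma~\ref{lem:nilpotent}, they generate $\cM/2\cM$. The corresponding summands $e_{i(S)}\cN$ of $M$ are spanned by forms on simple constituents of $S_F$.
\end{proof}

\subsection{Cartan involutions and signatures}

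For real fields we also have to control $M$ away from $2$. We compare invariant forms with forms invariant under a compact real form, as in the theory of $c$-invariant forms of \cite{ALTV}.

\begin{proposition}\label{prop:real}
Let $F$ be real. There are a power $c$ of $2$ and a $\W^0_G$-module $H$ with the following properties.
\begin{enumerate}
\item Multiplication by $c$ on $M$ factors $\W^0_G$-linearly through $H$.
\item The module $H/H_{\rm tors}$ is $a$-tame.
\item As an abelian group, $H$ is a direct sum of subgroups of the Witt groups of finitely many finite extensions of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:heart}, dividing by the unipotent radical does not change the ring $M$. So we assume that $G\subset\GL_N$ has reductive identity component. Fix an ordering $\alpha$ of $F$, with real closure $F^\alpha$.

\emph{Step 1: a Cartan involution.} Over $F^\alpha$, some conjugate of $G$ is stable under $\theta(g)=(g^{\rm t})^{-1}$. Over $\R$ this is Mostow's theorem \cite{Mos}. To include components without real points, take a maximal compact subgroup of $G(\mathbb C)\rtimes\op{Gal}(\mathbb C/\R)$ containing complex conjugation, and a basis of $\R^N$ orthonormal for an invariant positive hermitian form. Then $\theta$ preserves a Zariski dense subgroup of $G(\mathbb C)$. For fixed $N$ and bounded degrees of equations, the assertion is first-order, reductivity being complete reducibility of the given representation. By Tarski's principle it holds over $F^\alpha$.

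We may thus assume that $G$ is $\theta$-stable over a finite extension $F'\subset F^\alpha$ of $F$. Put $G^+=G_{F'}\rtimes\langle\Theta\rangle$, where $\Theta$ has order $2$ and acts by $\theta$. Let $C=F'(\sqrt{-1})$. Enlarging $F'$ inside $F^\alpha$, we may assume by Lemma~\ref{lem:types} that all simple $G_C$-modules and $G^+_C$-modules are absolutely simple.

\emph{Step 2: hermitian forms.} Let $H_\alpha$ be the Witt ring of $G_C$-modules with a hermitian form $\varphi$ for $C/F'$ which is invariant, in the sense that $\varphi(gu,\overline gv)=\varphi(u,v)$. Let $B$ be the Witt ring of hermitian forms for $C/F'$. Then $H_\alpha$ is a free $B$-module, with a basis given by any choice of forms on the simple modules $S\cong\overline S{}^*$. By Jacobson's theorem on trace forms, $B$ embeds in $\W(F')$.

Call a hermitian form $\langle\,,\rangle$ on a $G^+_C$-module \emph{positive} if it is positive definite at all orderings of $F'$, if $\Theta$ is unitary, and if $\langle gu,\theta(\overline g)v\rangle=\langle u,v\rangle$ for $g\in G$. The standard form on the module induced from $C^N$ is positive. This module is faithful and self-dual, and positivity passes to tensor products and submodules. So every $G^+_C$-module has a positive form. It follows that $\overline S{}^*\cong S^\theta$ for all $G_C$-modules $S$.

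Given a positive form, $\varphi(u,v)=\langle\Theta u,v\rangle$ is an invariant hermitian form. On an isotypic component, a positive form is the product of a fixed positive form on the simple module with a totally positive form on the multiplicity space. By Pfister's local-global principle, the class of the latter in $B$ equals its dimension modulo torsion. We therefore obtain a well-defined ring homomorphism
\[
{\rm R}(G^+_C)\to H_\alpha/{\rm tors}.
\]
It kills the ideal of modules induced from $G_C$, since $S$ is a lagrangian in $S\oplus\Theta S$ if the two summands are chosen orthogonal. Let $Q$ be the quotient of ${\rm R}(G^+_C)$ by this ideal. It has a $\Z$-basis consisting of one of the two extensions to $G^+_C$ of each simple module $S\cong S^\theta$. This basis maps to a basis over $B/{\rm tors}$, so we have a ring isomorphism
\[
(B/{\rm tors})\otimes_\Z Q\cong H_\alpha/{\rm tors}.
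\]
The isomorphism is compatible with enlarging $F'$. The images of the $a_j$ involve finitely many coefficients in $B$, and these become integers over $F^\alpha$. After a last enlargement of $F'$, the $a_j$ therefore lie in $Q$. This ring is noetherian by Lemma~\ref{lem:segal}, so $H_\alpha/{\rm tors}$ is $a$-tame. We write $F_\alpha$ for the final choice of $F'$.

\emph{Step 3: a partition of unity.} A symmetric form over $F_\alpha$ extends to a hermitian form, and so does $\sqrt{-1}$ times a skew form. Taking real, respectively imaginary parts gives twice the original form. Hence multiplication by $2$ on $\W^0_{G_{F_\alpha}}\oplus\W^2_{G_{F_\alpha}}$ factors linearly through $H_\alpha\oplus H_\alpha$.

Consider the ideal $\sum_\alpha\op{tr}\W(F_\alpha)\subset\W(F)$. For each $\alpha$, there is a Pfister form over $F_\alpha$ which is definite at exactly one ordering above $\alpha$. By Knebusch's trace formula, the signature of its transfer at $\alpha$ is a power of $2$. Every prime ideal of $\W(F)$ not containing $2$ is the kernel of a signature, possibly reduced modulo an odd prime \cite[Chapter~VIII]{Lam}. So our ideal contains a power of $2$, say
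\[
2^k=\sum_\alpha\op{tr}(q_\alpha)
\]
with finitely many terms. By the projection formula, $2^kx=\sum_\alpha\op{tr}(q_\alpha x_{F_\alpha})$ for $x\in M$. We take $c=2^{k+1}$ and let $H$ be the sum of the corresponding modules $H_\alpha\oplus H_\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tame}}\label{sec:proof-tame}

We begin with three reductions. First, the kernel of $\GW^m_G(\sL)\to\W^m_G(\sL)$ is a quotient of ${\rm R}(G)$, which is tame by Lemma~\ref{lem:segal}. So it suffices to treat Witt groups.

Second, put $G'=\{(g,t)\in G\times\mathbb G_{\rm m}\mid\sL(g)=t^2\}$. Decomposing representations under the central $\mu_2$ gives $\W^m_{G'}=\W^m_G\oplus\W^m_G(\sL)$. So it suffices to treat $M$, for all groups.

Third, we may assume that $F$ is perfect, because $M$ is invariant under extensions $L=F(x)$ with $x^p\in F$ in odd characteristic $p$. To see this, let $\tau\colon L\to F$ be the coefficient of $1$ in the basis $1,x,\dots,x^{p-1}$. Then $\tau_*\langle1\rangle=\langle1\rangle$, so $\tau_*\circ\op{res}=\op{id}$. On the other hand, $\op{res}\circ\tau_*$ tensors a form with $L\otimes_FL=L[t]/(t^p)$. Reducing by the sublagrangian $(t^{(p+1)/2})$ shows that this is multiplication by a form of rank one. Hence $\op{res}$ is bijective.

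If $F$ is nonreal, the $\W(F)$-module $\cN$ is killed by a power of $2$. Then $M$ is tame by Proposition~\ref{prop:model} and Corollary~\ref{cor:two}.

Let $F$ be real, and take $c$ and $H$ from Proposition~\ref{prop:real}. As the Pythagoras number is finite, $H_{\rm tors}$ is killed by a power of $2$. Hence $M_{\rm tors}$ is killed by some $2^e$. Put $\overline M=M/M_{\rm tors}$. By flatness of $\cM$,
\[
M_{\rm tors}=\cM\otimes_\Lambda\cN[2^e],\qquad
\overline M/c\overline M=\cM\otimes_\Lambda\big(\cN/(\cN[2^e]+c\cN)\big).
\]
Both modules are tame by Corollary~\ref{cor:two}. For $p>0$, consider the exact sequences
\[
\Hh_p(a^s;\overline M)\xrightarrow{c}\Hh_p(a^s;\overline M)\to\Hh_p(a^s;\overline M/c\overline M).
\]
The last tower is pro-zero, and the first map factors through the pro-zero tower $\Hh_p(a^s;H/H_{\rm tors})$. So $\overline M$ is tame, and hence so is $M$. \qed

\section{Adic completion}\label{sec:adic}

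In this section, we combine the two parts of the argument and prove Theorems~\ref{thm:A} and \ref{thm:B}. We return to the sequence $a_j=b_j^2$ of Section~\ref{sec:gysin}.

\begin{theorem}\label{thm:adic}
Assume that $F$ has finite Pythagoras number. Then $J^N\subset(a)\subset J$ in $\W^0_G$ for some $N$. The restriction maps induce a pro-isomorphism
\[
\{\W^m_G(\sL)/J^s\W^m_G(\sL)\}_s\cong\{\W^m(B_r,\sL)\}_r,
\]
and $\W^m(\BG,\sL)$ is the limit of these towers. The same statements hold for $\GW^m$ and $\widetilde J$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tame}, all homotopy groups of ${\rm L}^{[m]}_G(\sL)$ are tame, as are those of $\GW^{[m]}_G(\sL)$ in degrees $\leq0$. By Lemma~\ref{lem:koszul} and Theorem~\ref{thm:derived}, we get pro-isomorphisms
\[
\{\pi_iE^{[m]}_G(\sL)/(a^s)\}_s\cong\{\pi_iE^{[m]}(B_r,\sL)\}_r\qquad(i=0,1),
\]
compatible with the maps from $\pi_iE^{[m]}_G(\sL)$. The towers on the left have surjective transition maps. So the case $i=1$ shows that the $\lim^1$-term in the Milnor sequence for $\pi_0$ vanishes.

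The case $i=m=0$ with trivial $\sL$ shows that, for some $r$, the kernel of $\W^0_G\to\W^0(B_r)$ lies in $(a)$. By Lemma~\ref{lem:local}, this kernel contains a power of $J$. Thus the filtrations by $(a^s)$ and by $J^s$ are cofinal. The argument for $\widetilde J$ is the same.
\end{proof}

\begin{corollary}\label{cor:radical}
Over any field of characteristic $\neq2$, the ideals $\widetilde J$ and $(a)$ of $\GW^0_G$ have the same radical, and similarly for $J$. Consequently, Theorem~\ref{thm:B} follows from Theorem~\ref{thm:derived}.
\end{corollary}

\begin{proof}
A class $x\in\widetilde J$ vanishes on the members of a finite open cover of $B_{2n}$. The class, the cover and this vanishing descend to a finitely generated subfield over which $G\subset\Sp(V)$ and the $a_j$ are defined. There, a power of $x$ lies in $(a)$ by Theorem~\ref{thm:adic}.
\end{proof}

It remains to show that the hypothesis on $F$ is needed. An example of a countable field of infinite Pythagoras number is $\Q(x_1,x_2,\dots)$.

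\begin{proposition}\label{prop:sharp}
Let $F$ have infinite Pythagoras number and let $G={\rm C}_4$. Then $\{\W^3(B_r)\}_r$ is not pro-zero, although $\W^3_G=0$. If $F$ is countable, then $\W^0(\BG)$ is not $J$-adically separated.
\end{proposition}

\begin{proof}
Embed $G$ in $\Sp_2$ by the rotation representation $V$, so that $n=1$. Up to a unit of $\W(F)$, which we may ignore, the Witt class of $a=a_1$ is that of $V\otimes V=\op{End}(V)$ with the determinant form. Decomposing into commuting and anticommuting endomorphisms gives $a=2(1-\chi)$, where $\chi$ is the character of order $2$ with the unit form.

Since odd Witt groups of representations vanish, Theorem~\ref{thm:derived} identifies $\{\W^3(B_r)\}$ with the tower $\{\ker(a^s\mid\W^0_G)\}$, whose transition maps are multiplication by $a$. The subring $\W(F)[\chi]/(\chi^2-1)$ is a direct summand of $\W^0_G$ as a module over itself. On it we have $a^sz=2^{2s-1}(1-\chi)\varepsilon(z)$, where $\varepsilon$ sends $\chi$ to $-1$. So our tower surjects onto the tower
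\[
T_s=\W(F)[2^{2s-1}],
\]
with transition maps multiplication by $4$. The torsion of $\W(F)$ is $2$-primary and unbounded, so the image of $T_s$ in $T_1$ is nonzero for all $s$. This proves the first claim.

These images have trivial intersection by the Arason--Pfister theorem, so $\{T_s\}$ is not Mittag-Leffler. If $F$ is countable, it follows that $\lim^1T_s\neq0$ \cite{Gra}. By the Milnor sequence, $\W^0(\BG)$ then has a nonzero element which maps to zero in $\pi_0({\rm L}_G^{[0]}\otimes_RK_s)$ for all $s$. Derived completion does not change the reduction modulo $a^s$, so this element is divisible by every power of $a\in J$.
\end{proof}

\section{Filtrations and Witt-sheaf cohomology}\label{sec:filtrations}

In this section, we prove Theorem~\ref{thm:C}. Recall the Gersten--Witt spectral sequence \cite{BW} of a smooth variety $Y$. It has $E_2^p=\Hh^p(Y,\bW)$ and converges to $\W^*(Y)$ with its filtration by codimension of support. The group $\op{gr}^p\W^m(Y)$ is $E^p_\infty$ if $m\equiv p\bmod4$, and is zero otherwise.

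\subsection{The geometric filtration}

The vector bundle $G\backslash(U_r\times V)$ over $B_r$ is open in $B_{r+1}$, with complement of codimension at least $r-2n+1$. By homotopy invariance, restriction to $B_r$ is a map of spectral sequences from $E_2$ on. For $r>2n+p$ it is bijective on $E_2^q$ for all $q\leq p$. By induction on $k$, it is then injective on $E_k^q$ for $q\leq p$, and surjective for $q\leq p-k+1$. Hence
\begin{equation}\label{eq:stable}
\W^m(B_{r+1})/\Fil^{p+1}\to\W^m(B_r)/\Fil^{p+1}\quad\text{is injective for }r>2n+p.
\end{equation}
We define $\Fil^p\W^m_G$ as the preimage of $\Fil^p\W^m(B_r)$ for any $r>2n+p$. In particular, $\Fil^1\W^0_G=J$.

\begin{theorem}\label{thm:filtration}
\begin{enumerate}
\item Let $F$ have finite Pythagoras number. Then the filtrations $\Fil^p$ and $J^s$ define the same topology on $\W^m_G$. For each $p$ and all sufficiently large $r$,
\[
\W^m_G/\Fil^{p+1}\cong\W^m(B_r)/\Fil^{p+1}.
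\]
In particular, the groups $E_\infty^p(B_r)$ stabilize, with stable value $\op{gr}^p\W^p_G$.
\item For any $F$, we have $\op{gr}^p\W^p_G\otimes\Q\cong\Hh^p(\BG,\bW)\otimes\Q$.
\item For any $F$, the cokernel of $\W^0_G\to\Hh^0(\BG,\bW)$ is $2$-primary torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma~\ref{lem:local} gives $J^p\W^m_G\subset\Fil^p$. Given $s$, Theorem~\ref{thm:adic} provides $r$ such that the kernel of $\W^m_G\to\W^m(B_r)$ lies in $J^s\W^m_G$. This kernel contains $\Fil^p$ for $p>\dim B_r$. So the topologies agree.

Now fix $r_0>2n+p$. By Theorem~\ref{thm:adic}, for all large $r$ the groups $\W^m(B_r)$ and $\W^m_G$ have the same image in $\W^m(B_{r_0})$. Together with \eqref{eq:stable}, this gives the isomorphism.

(2) The Gersten--Witt spectral sequence degenerates rationally, because the rational Witt spectrum is a sum of shifted Eilenberg--Mac~Lane spectra of the Witt sheaf \cite{ALP,DF}. For finitely generated $F$ the claim thus follows from (1). Both sides are computed on a single $B_r$ with $r>2n+p$, so they commute with filtered unions of fields.

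(3) As in (2), we may assume that $F$ is finitely generated. By (1), it suffices to show that a section $z$ of $\bW$ on $B_r$ has a $2$-power multiple coming from $\W^0(B_r)$. By Jouanolou's trick we may replace $B_r$ by an affine variety. By Mah\'e's theorem \cite{Mah}, the signature of some $2^kz$ is the signature of a class $y$ in its Witt group. The difference $2^kz-y$ is killed by a power of $2$ over the function field, by Pfister's local-global principle. Since $\bW$ is unramified, the same is true for the section itself.
\end{proof}

The group $\Hh^0(\BG,\bW)$ is the group of Witt invariants of $G$ in the sense of \cite{GMS}, so (3) is the third claim of Theorem~\ref{thm:C}.

\subsection{The $\gamma$-filtration}

The ring $\GW^0_G$ is a $\lambda$-ring \cite{Zib}. The $\gamma$-filtration on $\W^0_G$ is the image of its $\gamma$-filtration. Let $I_G\subset\W^0_G$ be the ideal of classes of even rank. We adapt Atiyah's argument for representation rings \cite{Ati}, with Corollary~\ref{cor:two} in place of finite generation.

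\begin{proposition}\label{prop:gamma}
Let $F$ be perfect. The $\gamma$-topology on $\W^0_G$ is the $I_G$-adic topology. It agrees with the $J$-adic topology if $\op{cd}_2F<\infty$, and is strictly coarser if $F$ is real.
\end{proposition}

\begin{proof}
Let $I\subset\GW^0_G$ be the ideal of rank zero and put $\mathfrak m=(2,I)$. Both ideals map onto $I_G$, and $I^k$ lies in the $k$-th step of the $\gamma$-filtration. Fix $k$. We show that $\gamma^i(I)\subset\mathfrak m^k$ for all large $i$. This implies that a sufficiently deep step of the $\gamma$-filtration lies in $\mathfrak m^k$.

Modulo $\mathfrak m^k$, the homomorphism $\gamma_t\colon I\to1+tI[[t]]$ kills $2^kI$. It also kills $I^k$, because each monomial of the universal polynomial for $\gamma^i(xy)$ involves both $x$ and $y$. By Corollary~\ref{cor:two}, and by Lemma~\ref{lem:segal} for the hyperbolic classes, the ring $\GW^0_G/2^k$ is generated by forms of dimension at most some $D$. So $I/(2^kI+I^k)$ is spanned by classes $[U]-\dim U$ with $\dim U\leq D^k$. For such a class, $\gamma_t-1$ is a polynomial of degree $\leq D^k$ with coefficients in $I$. Any product of these series $\gamma_t$ and their inverses has degree $<kD^k$ modulo $I^k$. This proves the claim.

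We have $J\subset I_G$. If $\op{cd}_2F<\infty$, the fundamental ideal of $\W(F(B_{2n}))$ is nilpotent, so $J$ contains a power of $I_G$. If $F$ is real, then $J$ contains no power of $2\in I_G$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we make the completion explicit for two classes of groups and prove Corollary~\ref{cor:D}. Since $\bW$ is unramified, a class lies in the radical of $J$ exactly when its value in $\W(F(B_{2n}))$ is nilpotent. For nonreal $F$, this means that it has even rank. For $F=\R$, by the theorems of Pfister and Artin--Lang, it means that its twists by all real $G$-torsors have signature zero.

\subsection{Compact groups}

Let $G$ be a real group such that $K=G(\R)$ is compact and Zariski dense. Equipping representations with positive definite forms identifies $\W^0_G$ with the noetherian ring ${\rm RO}(K)$. The real $G$-torsors correspond to the conjugacy classes of elements $t\in K$ with $t^2=1$ \cite[III.4.5]{Ser}. The twist of a representation by $t$ has signature equal to the value of its character at $t$. Theorem~\ref{thm:adic} now gives Corollary~\ref{cor:D}(1).

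The classifying stack is invariant under strong inner forms \cite[Section~10]{MMW}. So the Witt ring of the classifying space of any real orthogonal group of a form of dimension $n$ is the completion of ${\rm RO}({\rm O}(n))$ along the $n+1$ classes of elements of order at most $2$.

\begin{example}
For ${\rm G}_2$ we have ${\rm RO}(K)=\Z[x,y]$, generated by the representations of dimensions $7$ and $14$. On the unique class of involutions their characters take the values $-1$ and $-2$. For both real forms of ${\rm G}_2$ we get
\[
\W^0(\BG)\cong\Z[x,y]^\wedge_{((x-7)(x+1),\;y-2x)}.
\]
\end{example}

\begin{example}
The dihedral group of order $8$ has five irreducible real representations but only four classes of elements of order at most $2$. This was raised as a difficulty for a rational comparison in \cite[Sections~1.4 and 11.2]{MMW}. The virtual characters vanishing on these four classes are the multiples of the one with value $4$ on the elements of order $4$. This character $u$ satisfies $u^2=4u$, so $\W^0(\BG)\cong\Z^4\oplus\Z_2$ as a group. Thus the fifth generator contributes only torsion to the associated graded, in infinitely many degrees.
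\end{example}

\subsection{Simply connected groups}

Let $G$ be split, semisimple and simply connected. The simple modules $L(\lambda)$ are absolutely simple, and self-dual exactly if $\lambda=-w_0\lambda$. By Lemma~\ref{lem:heart}, $\W^0_G\oplus\W^2_G$ is a free $\W(F)$-module on the self-dual ones.

Let $x_1,\dots,x_\ell$ be the classes of the self-dual fundamental modules $L(\omega)$, together with one class $L(\omega)\otimes L(\omega)^*$ for each pair of distinct dual fundamental weights. Their highest weights freely generate the monoid of self-dual dominant weights. A monomial in the $x_i$ contains the simple module of its highest weight exactly once, so the corresponding coefficient is a form of rank one. By triangularity,
\[
\W^0_G\oplus\W^2_G=\W(F)[x_1,\dots,x_\ell].
\]

Now let $F$ be nonreal. Let $y_i$ be $x_i$ minus its underlying form, the latter being zero in the symplectic case. Restricting to the trivial torsor shows that $J\subset(y_1,\dots,y_\ell)$. Each $y_i^2$ has even rank, so a power of it lies in $J$. Hence the two ideals define the same topology, and
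\[
\W^0(\BG)\oplus\W^2(\BG)\cong\W(F)[[y_1,\dots,y_\ell]],
\]
while the odd Witt groups vanish. This is Corollary~\ref{cor:D}(2). For example, $\ell=8$ for ${\rm E}_8$ and $\ell=k$ for ${\rm Spin}_{2k+1}$.

\begin{thebibliography}{KMRT98}

\bibitem[ALTV20]{ALTV} J.~Adams, M.~van Leeuwen, P.~Trapa and D.~Vogan, \emph{Unitary representations of real reductive groups}, Ast\'erisque 417 (2020).

\bibitem[ALP17]{ALP} A.~Ananyevskiy, M.~Levine and I.~Panin, \emph{Witt sheaves and the $\eta$-inverted sphere spectrum}, J. Topol. 10 (2017).

\bibitem[Ati61]{Ati} M.~Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961).

\bibitem[AS69]{AS} M.~Atiyah and G.~Segal, \emph{Equivariant K-theory and completion}, J. Differential Geom. 3 (1969).

\bibitem[BW02]{BW} P.~Balmer and C.~Walter, \emph{A Gersten--Witt spectral sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

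\bibitem[CDH+20]{CDH3} B.~Calm\`es et al., \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

\bibitem[CDH+26]{CDH4} B.~Calm\`es et al., \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi--Grothendieck--Witt theory}, arXiv:2611.13248.

\bibitem[CJ23]{CJ} G.~Carlsson and R.~Joshua, \emph{Atiyah--Segal derived completions for equivariant algebraic G-theory and K-theory}, arXiv:1906.06827.

\bibitem[DF23]{DF} F.~D\'eglise and J.~Fasel, \emph{The Borel character}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[Dre75]{Dre} A.~Dress, \emph{Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. 102 (1975).

\bibitem[EKM08]{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS, 2008.

\bibitem[GMS03]{GMS} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, AMS, 2003.

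\bibitem[Gil07]{Gil} S.~Gille, \emph{The general d\'evissage theorem for Witt groups of schemes}, Arch. Math. 88 (2007).

\bibitem[Gra66]{Gra} B.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966).

\bibitem[Har67]{Har} R.~Hartshorne, \emph{Local cohomology}, Lecture Notes in Math. 41, Springer, 1967.

\bibitem[HRZ23]{HRZ} J.~Hornbostel, H.~Rohrbach and M.~Zibrowius, \emph{Atiyah--Segal completion for the Hermitian K-theory of symplectic groups}, arXiv:2310.10824.

\bibitem[KMRT98]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, AMS, 1998.

\bibitem[Kri18]{Kri} A.~Krishna, \emph{The completion problem for equivariant K-theory}, J. Reine Angew. Math. 740 (2018).

\bibitem[Lam05]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, AMS, 2005.

\bibitem[Lur18]{Lur} J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

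\bibitem[Mah82]{Mah} L.~Mah\'e, \emph{Signatures et composantes connexes}, Math. Ann. 260 (1982).

\bibitem[MMW26]{MMW} L.~Mantovani, \'A.~K.~Matszangosz and M.~Wendt, \emph{Equivariant real cycle class map and Witt-sheaf cohomology of classifying spaces}, arXiv:2602.20367.

\bibitem[Mos55]{Mos} G.~D.~Mostow, \emph{Self-adjoint groups}, Ann. of Math. 62 (1955).

\bibitem[OVV07]{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).

\bibitem[PW10]{PW} I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, preprint, 2010.

\bibitem[Pfi95]{Pfi} A.~Pfister, \emph{Quadratic forms with applications to algebraic geometry and topology}, Cambridge Univ. Press, 1995.

\bibitem[QSS79]{QSS} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979).

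\bibitem[Roh22]{Roh} H.~Rohrbach, \emph{On Atiyah--Segal completion for T-equivariant Hermitian K-theory}, arXiv:2203.15518.

\bibitem[Sch17]{Sch} M.~Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra 221 (2017).

\bibitem[Seg68]{Seg} G.~Segal, \emph{The representation ring of a compact Lie group}, Publ. Math. IH\'ES 34 (1968).

\bibitem[Ser97]{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[TV20]{TV} G.~Tabuada and M.~Van den Bergh, \emph{Motivic Atiyah--Segal completion theorem}, arXiv:2009.08448.

\bibitem[Tho87]{Tho} R.~W.~Thomason, \emph{Algebraic K-theory of group scheme actions}, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987.

\bibitem[Tot99]{Tot} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67, AMS, 1999.

\bibitem[Wal03]{Wal} C.~Walter, \emph{Grothendieck--Witt groups of projective bundles}, K-theory preprint archives 644 (2003).

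\bibitem[Zib15]{Zib} M.~Zibrowius, \emph{Symmetric representation rings are $\lambda$-rings}, New York J. Math. 21 (2015).

\end{thebibliography}

\end{document}
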